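# Contracting a divisor onto a curve by contracting it to a point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Höring–Peternell contraction theorem for divisors fibering over a curve. One blow-up makes the divisor contractible to a point by Grauert's criterion. A Mittag-Leffler argument then produces a function that separates the fibres up to finite ambiguity, and Stein factorisation finishes the proof. No infinitesimal neighbourhoods and no relative contraction theorem are used. One hypothesis of the original theorem is dropped, and another is weakened to a necessary and sufficient condition.

## 1. Introduction

Throughout, $X$ is a normal complex space, $S\subset X$ is a compact prime divisor, and $f:S\to B$ is a morphism onto a curve with $f_*\mathcal O_S=\mathcal O_B$. Thus $B$ is reduced, irreducible and compact, and the fibres of $f$ are connected. We always assume:

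**(H1)** $D=mS$ is Cartier for some $m\ge 1$, and $\mathcal O_S(-D)$ is $f$-ample.

### Previous results

Condition (H1) does not imply that $X$ can be blown down along $f$, as Fujiki showed [Fuj75, Prop. 3]. The classical relative criteria need more. Nakano and Fujiki [Nak71, FN72] treat projective bundles, while Fujiki [Fuj75, Thm. 2] and Bingener [Bin81, Cor. 8.2] impose conditions on higher direct images. Höring and Peternell gave the following criterion.

**Theorem** ([HP24, Thm. 2.1]). *Let $X$ be compact. Assume (H1) and:*

**(H2)** *There are a finite set $Z\subset B$ and a bimeromorphic morphism $\varphi^\circ:X\setminus f^{-1}(Z)\to Y^\circ$ that equals $f$ on $S\setminus f^{-1}(Z)$ and is biholomorphic on $X\setminus S$.*

**(H3)** *For every $k$, the map $\mathcal I_{B\setminus Z}^k\to\varphi^\circ_*(\mathcal I^k_{S\setminus f^{-1}(Z)})$ is an isomorphism at the generic point of $B$.*

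*Then there is a bimeromorphic morphism $\varphi:X\to Y$ onto a normal compact complex space such that $\varphi|_S=f$ and $\varphi|_{X\setminus S}$ is biholomorphic.*

Their argument constructs all infinitesimal neighbourhoods of $B$ in the prospective space $Y$. It uses coherence arguments, Fréchet topologies, the mFB-spaces of Forster and Knorr, Bingener's criterion for such a space to be a complex space, and finally Bingener's contraction theorem. I know of no other proof in this generality.

The application to Kähler threefolds also follows from work of Das and Hacon [DH23], and Hacon and Xie [HX26] construct Kähler extremal contractions in all dimensions. These results need Kähler and adjoint positivity hypotheses, so they do not cover the theorem above.

### What is new

As in [HP24], put $Y=(X\setminus S)\sqcup B$, and let $\varphi:X\to Y$ be the identity on $X\setminus S$ and $f$ on $S$. Give $Y$ the quotient topology and the sheaf $\mathcal O_Y=\varphi_*\mathcal O_X$. The saturation $K\cup f^{-1}f(K\cap S)$ of a closed set $K\subset X$ is closed. So $\varphi$ is a closed map with compact fibres, and $Y$ is Hausdorff.

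For $c\in B$, consider the following condition.

**$(*_c)$** *There is a holomorphic function $\tau$ on an open neighbourhood $V\subset X$ of $f^{-1}(c)$ such that $S\cap\{\tau=0\}=f^{-1}(c)$ as sets.*

**Theorem 1.** *Assume (H1). Then $(Y,\mathcal O_Y)$ is a normal complex space if and only if $(*_c)$ holds for some $c\in B$. In that case $\varphi$ is a proper bimeromorphic morphism, biholomorphic on $X\setminus S$, the inclusion $B\to Y$ is holomorphic, and $\varphi|_S=f$.*

**Corollary 2.** *The Höring–Peternell theorem holds, even without (H3).*

Both are proved in §3, and §4 deduces the threefold theorem [HP24, Thm. 1.1].

The inclusion $B\to Y$ is a holomorphic homeomorphism onto an analytic curve. One may ask whether it is also an embedding of complex spaces. It is in the threefold theorem. In §5 we show that under (H1)–(H3) alone it need not be, for any choice of $Y$. So the equality $\varphi|_S=f$ in the general theorem must be read as in Theorem 1. Sections 4 and 5 play no role in the main proof.

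## 2. Classical tools

Besides elementary properties of blow-ups and ample line bundles, the main proof uses three classical facts.

**(A) Grauert's criterion** [Gra62, §3, Satz 8]. Let $D'$ be an effective Cartier divisor on a reduced complex space $X'$, with compact connected support $S'$. Suppose $\mathcal O(-D')|_{S'}$ is ample. Then there are a proper holomorphic map $\rho:X'\to T$ and a point $o\in T$ such that $\rho^{-1}(o)=S'$ and $X'\setminus S'\to T\setminus\{o\}$ is biholomorphic.

**(B) Coherence** [GR84, Ch. 10]. Higher direct images of coherent sheaves under proper holomorphic maps are coherent.

**(C) Stein factorisation** [GR84, Ch. 10]. Let $\Phi$ be a proper holomorphic map defined on a normal complex space $U$. Then there is a proper holomorphic surjection $q:U\to Q$ onto a normal complex space, with $q_*\mathcal O_U=\mathcal O_Q$, whose fibres are the connected components of the fibres of $\Phi$.

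## 3. The proof

**Lemma 3.** *Let $B^\circ\subset B$ be open. Let $\psi$ be a holomorphic map from a neighbourhood of $f^{-1}(B^\circ)$ in $X$ to a complex space, sending the fibres of $f$ over $B^\circ$ to distinct points. Then $(*_c)$ holds at every smooth point $c$ of $B^\circ$.*

*Proof.* Embed the target locally in $\mathbb C^N$ so that $\psi(f^{-1}(c))=0$. The components of $\psi$ satisfy $\psi_i|_S=t_i\circ f$ for germs $t_i\in\mathcal O_{B,c}$ vanishing at $c$. Since $\psi$ separates fibres, some $t_i$ is nonzero, and so has an isolated zero. Take $\tau=\psi_i$ on a small neighbourhood of $f^{-1}(c)$. ∎

**Proposition 4.** *If $(*_c)$ holds, then $Y\setminus\{c\}$ is a normal complex space.*

*Proof.* Put $F=f^{-1}(c)$.

**Step 1. After one blow-up, $S$ contracts to a point.**

Near $F$ we have $\tau|_S=t\circ f$, where $t\in\mathcal O_{B,c}$ has an isolated zero. So $t$ defines a nonzero effective Cartier divisor $A$ on $B$, supported at $c$. It is ample because $B$ is an irreducible compact curve. By (H1), after replacing $\tau$ by a power we may assume that
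$$L=\mathcal O_S(-D)\otimes f^*\mathcal O_B(A)\quad\text{is ample.}$$

The ideal $\mathcal O_V(-D)+\tau\mathcal O_V$ defines a compact subspace of $X$ with support $F$. Let $\pi:X'\to X$ be its blow-up, with exceptional Cartier divisor $E$, and put $D'=\pi^*D-E$. The space $X'$ is reduced, and we identify $X'\setminus E$ with $X\setminus F$.

Let $s$ be an equation of $D$ on an open set $\Omega\subset V$. Then $\pi^{-1}(\Omega)$ is covered by two charts, each a closed subspace of $\Omega\times\mathbb C$, with extra coordinate $x$ or $y$:

- In the first chart $s=\tau x$. Here $E$ has equation $\tau$ and $D'$ has equation $x$.
- In the second chart $\tau=sy$. Here $E$ has equation $s$ and $D'$ is empty.

Thus $D'$ is effective, and $\pi$ embeds it as a closed subspace of $D$ containing $D\setminus F$. Since $S\setminus F$ is dense in $S$, the map $\pi$ identifies $S'=D'_{\rm red}$ with $S$.

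Let $V'\subset\pi^{-1}(V)$ be the open set on which $\tau$ is an equation of $E$. The charts show that $S'\cap E\subset V'$. Hence $E|_{S'}=f^*A$, and
$$\mathcal O(-D')|_{S'}\simeq L .$$
By (A), there is a contraction $\rho:X'\to T$ of $S'$ to a point $o$.

**Step 2. There is a meromorphic function near $S'$ with poles exactly on $E$.**

By (B), the sheaf $R^1\rho_*\mathcal O_{X'}$ is coherent. It is supported at $o$, so its stalk
$$H=\varinjlim_{T'\ni o}H^1(\rho^{-1}(T'),\mathcal O_{X'})$$
is finite-dimensional.

The two open sets $X'\setminus E$ and $V'$ cover $S'$. As $\rho$ is proper, they cover $\rho^{-1}(T')$ for all small $T'$. The functions $\tau^{-1},\tau^{-2},\dots$ are holomorphic on their intersection $V'\setminus E$, so they define Čech classes in $H$. These classes are linearly dependent.

By Mayer–Vietoris, there are therefore a neighbourhood $W=\rho^{-1}(T')\subset (X'\setminus E)\cup V'$ of $S'$ and functions $g\in\mathcal O(W\setminus E)$ and $h\in\mathcal O(W\cap V')$ such that
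$$g=a_d\tau^{-d}+\dots+a_1\tau^{-1}+h\qquad\text{on }(W\cap V')\setminus E,$$
where $d\ge1$, $a_j\in\mathbb C$ and $a_d\ne0$. Near $E\cap W$, the function $1/g$ is $\tau^d$ times a unit. So $g$ extends to a holomorphic map
$$g:W\to\mathbb P^1,\qquad g^{-1}(\infty)=E\cap W .$$

On $S'\setminus E=S\setminus F$ we have $g=\bar g\circ f$ with $\bar g\in\mathcal O(B\setminus\{c\})$. The function $\bar g$ tends to $\infty$ at $c$. Since $B$ is an irreducible compact curve, $\bar g$ has finite fibres.

**Step 3. Stein factorisation.**

The map $(\rho,g):W\to T'\times\mathbb P^1$ is proper because $\rho$ is. Restricting over $T'\times\mathbb C$ gives a proper map
$$\Phi=(\rho,g):U\to T'\times\mathbb C,\qquad U=W\setminus E .$$
Here $U$ is an open subset of $X$ with $U\cap S=S\setminus F$. In particular it is normal and is a union of fibres of $\varphi$.

A fibre of $\Phi$ over $(v,\lambda)$ with $v\ne o$ has at most one point. The fibre over $(o,\lambda)$ is $f^{-1}(\bar g^{-1}(\lambda))$, a finite union of fibres of $f$. So the connected components of the fibres of $\Phi$ are exactly the fibres of $\varphi|_U$.

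Let $q:U\to Q$ be given by (C). Then $q$ and $\varphi|_U$ are quotient maps with the same fibres, and both targets carry the direct image of $\mathcal O_U$. Hence the open subset $\varphi(U)$ of $Y$ is isomorphic, as a ringed space, to the normal complex space $Q$. Together with $Y\setminus B\simeq X\setminus S$, it covers $Y\setminus\{c\}$. ∎

*Proof of Theorem 1.* Assume $(*_c)$. By Proposition 4, $Y\setminus\{c\}$ is a normal complex space, and $\varphi$ is holomorphic over it. Lemma 3 gives $(*_{c'})$ for some $c'\neq c$. So $Y\setminus\{c'\}$ is a normal complex space too, and hence so is $Y$.

The restriction map $\varphi_*\mathcal O_X\to f_*\mathcal O_S=\mathcal O_B$ makes the inclusion $B\to Y$ holomorphic. The remaining properties of $\varphi$ hold by construction. Conversely, if $Y$ is a complex space, apply Lemma 3 to $\varphi$. ∎

*Proof of Corollary 2.* Apply Lemma 3 to $\varphi^\circ$, and then apply Theorem 1. The space $Y=\varphi(X)$ is compact because $X$ is. ∎

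*Sources of the ideas.* Lowering a normal bundle by blowing up is a standard device. Step 2 is the classical construction of meromorphic functions from the finiteness of $H^1$, used for compact Riemann surfaces [For81, §14] and in Grauert's solution of the Levi problem [Gra58].

## 4. Kähler threefolds

**Corollary 5** ([HP24, Thm. 1.1]). *Let $X$ be a $\mathbb Q$-factorial normal compact Kähler threefold with terminal singularities, and let $R$ be a divisorial $K_X$-negative extremal ray. Suppose that the divisor $S$ covered by the curves with class in $R$ has a fibration $f:S\to B$ onto a curve contracting exactly these curves. Then there is a bimeromorphic morphism $\varphi:X\to Y$ onto a normal compact threefold, biholomorphic on $X\setminus S$, such that $S\to\varphi(S)$ is the Stein factorisation of $f$.*

*Proof.* Replace $f$ by its Stein factorisation. The divisor $S$ of a divisorial ray is prime and satisfies $S\cdot R<0$ [HP16, Lemma 7.5]. So $-S$ and $-K_X$ are $f$-ample, and (H1) holds.

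A general fibre $F$ misses the finite set $\operatorname{Sing}X$. It is a connected reduced local complete intersection curve, and adjunction gives
$$(K_X+S)\cdot F=2h^1(\mathcal O_F)-2\ge-2 .$$
Each component of $F$ contributes at most $-2$ to the left side. Hence $F\simeq\mathbb P^1$ and $S\cdot F=-1$. Near $F$, therefore, $S$ is a $\mathbb P^1$-bundle in a manifold, with normal bundle of degree $-1$ on the fibres. By [Nak71, FN72], which [HP24] uses at the same point, such a divisor can be blown down along its fibres. Lemma 3 and Theorem 1 now give $\varphi$.

It remains to see that $B\to Y$ is an embedding. We use relative Kawamata–Viehweg vanishing [Fn22, Thm. 5.2] in the following form. If $X$ is log terminal, $\varphi$ is projective, and $G$ is a $\mathbb Q$-Cartier integral divisor with $G-K_X$ $\varphi$-ample, then $R^1\varphi_*\mathcal O_X(G)=0$. Here $-S$ and $-K_X$ are $\varphi$-ample, so this applies to $G=-S$. Hence $\mathcal O_Y\to f_*\mathcal O_S=\mathcal O_B$ is surjective. ∎

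## 5. The curve need not embed

Step 1 of the proof in [HP24] asserts that $\mathcal O_Y\to\mathcal O_B$ is always surjective. The image is a subring, but it need not be an $\mathcal O_B$-submodule, and surjectivity can fail. Our example starts from an affine bundle in the spirit of [Fuj75, Prop. 3].

**Proposition 6.** *There are a smooth projective threefold $X$, a smooth divisor $S$ and a fibration $f:S\to B=\mathbb P^1$ satisfying (H1)–(H3), with the following property. If $t$ is the coordinate on $\mathbb P^1$, then $t\circ f$ does not extend holomorphically to any neighbourhood of $f^{-1}(0)$ in $X$. In particular, $f$ does not extend to a morphism from $X$ to any complex space containing $B$ as a complex subspace.*

*Proof.* **Construction.** Let $C$ be a smooth projective curve of genus $2$, and let $(\Delta,z)$ be a coordinate disc centred at $p\in C$. Let $w=dz$ be the fibre coordinate on the tangent bundle $T_C|_\Delta$. Glue $T_C|_\Delta\times\mathbb C_t$ to $T_C|_{C\setminus p}\times\mathbb C_u$ by the identity on $T_C$ and
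$$u=t+w/z .$$
This gives a rank two vector bundle on $C$. Complete it to a $\mathbb P^2$-bundle $X_0$. The closure of (zero section of $T_C$) $\times\,\mathbb C$ is a divisor $S_0\simeq C\times\mathbb P^1$, on which $u=t$. Its conormal bundle has degree $2$ on each curve $C\times\{t\}$.

First blow up the line $\{z=t=0\}$ in the plane over $p$. This line meets $S_0$ transversally at the single point $(p,0)$. So $S_0$ is replaced by its blow-up at that point, and its conormal bundle is pulled back. The fibre over $0$ becomes $C_0\cup e$, with $C_0\simeq C$ and $e$ exceptional. The strict transform $\Gamma$ of $\{p\}\times\mathbb P^1$ is a section that meets $e$ and misses $C_0$.

Next blow up the threefold along $\Gamma$ three times, each time using the copy of $\Gamma$ in the strict transform of the surface. Each blow-up leaves the surface unchanged and twists its conormal bundle by $\mathcal O(\Gamma)$. Call the result $S\subset X$, and let $f:S\to\mathbb P^1$ be the projection.

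**The hypotheses hold.** The bundle $\mathcal O_S(-S)$ has degree $2$ on $C_0$, degree $3$ on $e$, and degree $5$ on every other fibre. This gives (H1).

Along $\Gamma\cap f^{-1}(\mathbb C^*)$, the functions $z$, $w'=w/z^3$ and $t$ are coordinates on $X$. Since $u=t+z^2w'$, we may use $u$ instead of $t$. So near each fibre over $\mathbb C^*$, the threefold $X$ is the product of a $u$-disc with a neighbourhood of the zero section in the total space of $M^{-1}$, where $M=K_C(3p)$. In particular $\tau=u-1$ satisfies $(*_1)$, and Theorem 1 gives $\varphi:X\to Y$.

A line bundle of degree at least $2\gamma+1$ on a curve of genus $\gamma$ is very ample, and its section ring is generated in degree one [Mum70]. This applies to $M$. So the zero section of $M^{-1}$ contracts to the vertex of a normal cone. If $\mathfrak m$ is the ideal of the vertex, the functions vanishing to order $k$ on the zero section form the ideal
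$$\bigoplus_{j\ge k}H^0(C,M^j)=\mathfrak m^k.$$
Near each point of $\mathbb C^*$, the map $\varphi$ is the product of this contraction with a disc. Hence (H2) and (H3) hold with $Z=\{0,\infty\}$, and $B\setminus Z$ is even embedded in $Y\setminus Z$.

**The coordinate does not extend.** Suppose $h$ is holomorphic near $C_0$ and $h|_S=t\circ f$. Over $C\setminus p$, the function $h-u$ vanishes on $S$. Its normal derivative along $C_0\setminus p$ is a holomorphic $1$-form $\omega$ on $C\setminus p$, because the normal bundle of $S$ there is $T_C$.

At the point of $C_0$ over $p$, the functions $z,\ t/z,\ w$ are coordinates on $X$, and $S=\{w=0\}$. So $(h-t)/w$ is holomorphic there, and
$$\omega=\frac{h-u}{w}\Big|_{C_0}dz=\frac{h-t}{w}\Big|_{C_0}dz-\frac{dz}{z}.$$
Thus $\omega$ has exactly one pole on $C$, with residue $-1$. This contradicts the residue theorem.

Finally, if $B$ were a complex subspace of the target of a morphism extending $f$, we could extend $t$ locally to that target and pull it back to obtain such an $h$. ∎
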